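# The Weyl functional below the Yamabe invariant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akutagawa, Botvinnik, Kobayashi and Seshadri showed that the $L^{n/2}$ Weyl energy of a conformal class can be prescribed approximately while its Yamabe constant stays close to the Yamabe invariant. We prescribe both numbers exactly, at every level below the Yamabe invariant. In dimension $n\ge5$, the Yamabe constant can be lowered to any negative value at an arbitrarily small cost in Weyl energy. When $Y(M)\le0$, this identifies the set of attained pairs, up to its boundary, with the region above the graph of a monotone function. In dimension four the lowering is not free, and we prove two substitutes with the optimal constants $64\pi^2$ and $384\pi^2$. We determine the set of attained pairs completely for $T^n$ and $S^1\times S^{n-1}$, and up to its boundary for Kähler surfaces of Kodaira dimension $0$ or $1$.

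## 1. Introduction: results and examples

**1.1. The Yamabe and Weyl constants.** Let $M$ be a closed connected manifold of dimension $n\ge4$. Put $p=\frac{2n}{n-2}$ and $\alpha_n=\frac{4(n-1)}{n-2}$. For a metric $g$ and a Lipschitz function $u\not\equiv0$, let
$$E_g(u)=\int_M\left(\alpha_n|du|^2+R_gu^2\right)d\sigma_g,\qquad Q_g(u)=E_g(u)/\|u\|_p^2 .$$
The *Yamabe constant* and the *Weyl constant* of the conformal class $C=[g]$ are
$$Y_C=\inf_u Q_g(u),\qquad W_C=\int_M|W_g|^{n/2}d\sigma_g ,$$
where $|W_g|$ is the full tensor norm. We also write them as $Y[g]$ and $W[g]$. Set $Y(M)=\sup_CY_C$ and $W(M)=\inf_CW_C$. Our subject is the set
$$\mathbf K(M)=\{(Y_C,W_C)\}\subset\mathbf R^2,$$
which lies in the quadrant $\{y\le Y(M),\ w\ge W(M)\}$.

**1.2. Earlier work.** Let $\omega(M)$ be the least value of $\liminf W_{C_i}$ over sequences with $Y_{C_i}\to Y(M)$. The main theorem of Akutagawa, Botvinnik, Kobayashi and Seshadri [ABKS, Theorem A] states that for $\kappa>\omega(M)$ and $\varepsilon>0$ there is a class with
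$$Y_C\ge Y(M)-\varepsilon,\qquad \kappa\le W_C\le\kappa+\varepsilon .$$
This describes the closure of $\mathbf K(M)$ on the single line $y=Y(M)$. Those authors point out that little is known about the shape of $\mathbf K(M)$.

In dimension four there are restrictions on this set. The signature and Gauss–Bonnet formulas give
$$W_C\ge48\pi^2|\tau(M)|,\qquad W_C\ge32\pi^2\chi(M)-\tfrac16Y_C^2 , \tag{1.1}$$
the first for oriented $M$; see [ABKS, §1.5]. Further lower bounds, and constructions that decrease the Weyl energy, appear in [G2, Su, L2, MM]. We know of no earlier result determining $\mathbf K(M)$ for any manifold.

**1.3. General results.** For $y<Y(M)$ define
$$\omega_M(y)=\inf\{W_C\mid Y_C>y\}.$$
This function is finite and nondecreasing. It tends to $W(M)$ as $y\to-\infty$ and to $\omega(M)$ as $y\to Y(M)$. By definition, every $(y,w)\in\mathbf K(M)$ satisfies $w\ge\omega_M(y-)$, where $\omega_M(y-)$ is the left limit. Our main result is a converse.

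**Theorem A.** *Let $M$ be a closed connected manifold of dimension $n\ge4$, and let $y<Y(M)$. There is a conformal class with*
$$Y_C=y,\qquad W_C=w$$
*in each of the following cases:*

1. *$n\ge5$, $y<0$ and $w>\omega_M(y)$;*
2. *$w>\omega_M(y)+c_n$, where the finite constant $c_n$ depends only on $n$.*

Since $\omega_M\le\omega(M)$, part 1 gives the following exact form of the theorem of [ABKS], valid on the whole range of Yamabe constants.

**Theorem A′.** *Let $n\ge5$ and $Y(M)\le0$. For every $y<Y(M)$ and every $\kappa>\omega(M)$ there is a conformal class with $Y_C=y$ and $W_C=\kappa$.*

Part 1 is optimal, in that it leaves only boundary points undecided.

**Corollary B.** *Let $n\ge5$ and $Y(M)\le0$. Then*
$$\overline{\mathbf K(M)}=\{(y,w)\mid y\le Y(M),\ w\ge\omega_M(y-)\},$$
*and $\mathbf K(M)$ contains the interior of this set. In particular, the closure is the whole quadrant if and only if $\omega(M)=W(M)$. If $Y(M)>0$, the same description holds within the half-plane $y<0$.*

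**1.4. Results on 4-manifolds.** By (1.1), part 1 of Theorem A fails for $S^4$. The next theorem measures the failure exactly.

**Theorem C.** *Let $\dim M=4$. Then $(y,w)\in\mathbf K(M)$ in each of the following cases:*

1. *$y<Y(M)$ and $w>\omega_M(y)+64\pi^2$;*
2. *for some class $C_0$, one has $w>W_{C_0}$ and $y<-\sqrt{\min(Y_{C_0},0)^2+384\pi^2}$.*

*For $M=S^4$, neither $64\pi^2$ nor $384\pi^2$ can be replaced by a smaller number.*

There is no loss at all for the manifolds of [ABKS, Theorem D], which have Yamabe invariant zero.

**Theorem D.** *Let $M$ be a minimal compact Kähler surface of Kodaira dimension $0$ or $1$, and let $M'=M\,\#\,a\overline{\mathbf{CP}^2}\,\#\,b(S^1\times S^3)$ with $a,b\ge0$. Then*
$$\{y<0,\ w>48\pi^2|\tau(M')|\}\subset\mathbf K(M')\subset\{y\le0,\ w\ge48\pi^2|\tau(M')|\}.$$

**1.5. Examples.** These are verified in §5.3.

**Example 1.** For every $n\ge4$,
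$$\mathbf K(T^n)=\{(0,0)\}\cup\{y<0,\ w>0\}.$$

**Example 2.** For every $n\ge4$,
$$\mathbf K(S^1\times S^{n-1})=\{y<Y(S^n),\ w>0\}\cup\{0<y<Y(S^n),\ w=0\}.$$

**Example 3.** For $n\ge5$, the part of $\mathbf K(S^n)$ with $y<0$ is exactly $\{y<0,\ w>0\}$. For $n=4$, the closure of $\mathbf K(S^4)$ meets the axis $w=0$ exactly in $(-\infty,-8\sqrt6\,\pi]\cup\{8\sqrt6\,\pi\}$.

**1.6. What remains open.** For $n\ge5$ we do not find the best constant $c_n$ in the range $y\ge0$, and we do not prove that it is positive. We also do not settle the question of [ABKS, Remark 1.1], whether $\omega(M)$ is always finite. Theorem A does not depend on its answer.

**1.7. The plan of the paper.** Section 2 reduces the problem to constructing paths of metrics with controlled Weyl constant. Such paths will come from regions in which a circle is very short. Section 3 proves Theorems C and D. Section 4 is the main construction. It produces a short circle on $S^n$, $n\ge5$, with almost no Weyl energy and almost no negative scalar curvature. Section 5 deduces Theorem A.

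## 2. Paths, necks and thin metrics

We use two known facts, from [ABKS, Fact 3.1] and [ABKS, Proposition 4.1 and its proof].

**Fact 2.1.** *If $g_j\to g$ and $R_{g_j}\to R_g$ uniformly, then $Y[g_j]\to Y[g]$.*

**Fact 2.2.** *Any metric can be changed inside an arbitrarily small ball so that it becomes conformally flat near the centre, with arbitrarily small changes in $Y$ and $W$.*

**2.1. Prescribing both constants.** All paths of metrics are continuous in the $C^\infty$ topology.

**Lemma 2.3.** *Let $g_s$, $0\le s\le1$, be a path with $W[g_s]<w$ for all $s$ and $Y[g_1]<y<Y[g_0]$. Then $(y,w)\in\mathbf K(M)$.*

*Proof.* Fix a chart $x$ and a nonzero cutoff function $\chi\ge0$ supported in it. Apply the Gram–Schmidt process for $g_s$ to $dx^3,dx^1,dx^2,dx^4,\dots$, obtaining $e^3,e^1,e^2,e^4,\dots$. Put
$$g_{s,a,j}=g_s+a\,j^{-2}\chi\sin(jx^3)\,(e^1\otimes e^1-e^2\otimes e^2).$$
As $j\to\infty$, uniformly in $s$ and in bounded $a$, we have $g_{s,a,j}\to g_s$ in $C^1$ and
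$$\mathrm{Rm}(g_{s,a,j})=\mathrm{Rm}(g_s)+a\chi\sin(jx^3)\,T_s+O(1/j).$$
Up to symmetries, the only nonzero components of $T_s$ are the sectional curvatures $K_{13}=-K_{23}=\frac12|dx^3|^2$. Thus $T_s$ has zero scalar curvature. Its Weyl part vanishes nowhere, because $K_{13}+K_{24}\ne K_{14}+K_{23}$. Consequently
$$\liminf_{j\to\infty}\ \min_s W[g_{s,a,j}]^{2/n}\ge ca-c'$$
with positive constants $c,c'$ independent of $a$.

Fix $a_1$ with $ca_1-c'>w^{2/n}$, and take $j$ large. On the rectangle $0\le s\le1$, $0\le a\le a_1$, we have $W<w$ for $a=0$ and $W>w$ for $a=a_1$. By Fact 2.1, we have $Y>y$ for $s=0$ and $Y<y$ for $s=1$. Both functions are continuous, so the Poincaré–Miranda theorem gives a point with $(Y,W)=(y,w)$. $\square$

**Remark.** Varying only $a$, for a constant path, recovers the theorem of [ABKS] on every $M$, with $W_C=\kappa$ exactly.

**2.2. Connected sums.** Write $\nu(C)=\max(-Y_C,0)^{n/2}$, and let $R^-=\max(-R,0)$. Hölder's inequality gives
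$$\nu[g]\le\int_M(R_g^-)^{n/2}d\sigma_g. \tag{2.1}$$

Suppose that $C_i$ on $M_i$ is conformally flat near $o_i$, for $i=1,2$. A punctured neighbourhood of $o_i$ is conformal to a standard half-cylinder. Gluing along a cylinder $S^{n-1}\times[0,\ell]$ gives classes $C_\ell$ on $M_1\#M_2$. The following is part of Kobayashi's connected sum argument [K2].

**Lemma 2.4.** *We have $W_{C_\ell}=W_{C_1}+W_{C_2}$ and $\limsup_{\ell\to\infty}\nu(C_\ell)\le\nu(C_1)+\nu(C_2)$.*

*Proof.* The first claim holds because the neck is conformally flat. For the second, let $\chi_1=\cos(\pi t/2\ell)$ and $\chi_2=\sin(\pi t/2\ell)$ on the neck, extended by constants. If $\|u\|_p=1$, then $\int_{\rm neck}u^2=O(\ell^{2/n})$. Hence
$$E(u)=E(\chi_1u)+E(\chi_2u)-O(\ell^{2/n-2})\ge-\sum_i\nu(C_i)^{2/n}\|\chi_iu\|_p^2-o(1).$$
Since $\chi_1^p+\chi_2^p\le1$, Hölder's inequality bounds the sum by $(\nu(C_1)+\nu(C_2))^{2/n}$. $\square$

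**2.3. Thin sequences.** Shrinking a circle to reduce the Weyl energy goes back to Kobayashi [K1]. Passing from one short circle to another is an idea of Cheeger and Gromov [CG].

**Definition 2.5.** A sequence of metrics $g_k$ on $M$ is *thin* if there are $1\le q<n$, numbers $\varepsilon_k\to0$ and open sets
$$U_k\cong B^{n-q}\times(\mathbf R/\varepsilon_k\mathbf Z)^q$$
on which the coordinate matrices of $g_k$ and $g_k^{-1}$ are bounded in $C^2$, uniformly in $k$. Here $B^{n-q}$ is the unit ball.

A family of metrics on a region is *negligible* if $\int|\mathrm{Rm}|^{n/2}$ over that region tends to zero as $k\to\infty$, uniformly in any path parameter. Such a region contributes $o(1)$ to $W$ and to the right side of (2.1).

Here is our basic source of negligible metrics. Let $b$ be a fixed metric on a compact base. Let the functions $\psi_i\ge0$ on the base range over a $C^2$-bounded set, with $\sum\psi_i\ge1$. With $\theta_i\in\mathbf R/\mathbf Z$, the warped product formulas show that
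$$b+\sum_i\varepsilon^{2\psi_i}d\theta_i^2\quad\text{has}\quad|\mathrm{Rm}|=O(\log^2\varepsilon),\quad\mathrm{Vol}=O(\varepsilon). \tag{2.2}$$

**Lemma 2.6.** *Let $g_k$ be thin. There are paths starting at $g_k$, constant outside $U_k$ and negligible on $U_k$, whose endpoints contain a flat product $B\times\mathbf R/\varepsilon_k\mathbf Z$. Here $B\subset\mathbf R^{n-1}$ is a ball of fixed radius.*

*Proof.* Use a cutoff on $B^{n-q}$ to interpolate linearly to the coordinate flat metric over the ball of radius $1/2$. The curvature stays bounded, and the volume is $O(\varepsilon_k)$.

Over this smaller ball the metric is now $dx^2+\varepsilon_k^2\sum d\theta_i^2$. For $i\ge2$, replace $\varepsilon_k^2d\theta_i^2$ by $\varepsilon_k^{2(1-s\chi)}d\theta_i^2$, where $\chi$ is a cutoff equal to $1$ near the origin. This path is negligible by (2.2). At $s=1$, all circles but the first have length $1$ over a neighbourhood of the origin. $\square$

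**Lemma 2.7.** *Let $N$ be a finite-volume hyperbolic manifold of dimension $q+1\in\{3,4\}$ with torus cusps, possibly with compact geodesic boundary. Any Dehn filling of $N$ has a thin sequence of metrics $g_k$ which are hyperbolic up to depth $k$ in the cusps. On the remainder, $|\mathrm{Rm}|=O(k^2)$ and $\mathrm{Vol}=O(e^{-k})$.*

*Proof.* The gluing maps are isotopic to linear ones. Write a cusp as $dr^2+e^{-2r}h$, using linear coordinates $\theta_i\in\mathbf R/\mathbf Z$ in which $\theta_1$ is the circle to be filled. Put $\varepsilon=e^{-k}$.

On $k\le r\le k+1$, use $dr^2+\varepsilon^2h_{r-k}$. Here $h_t$ is a fixed path of constant metrics, equal to $e^{-2t}h$ near $t=0$ and to $\sum d\theta_i^2$ near $t=1$. This region has bounded curvature.

On $k+1\le r\le k+2$, increase the length of the first circle to $1$ as in (2.2), keeping the others short. Then cap it with a fixed disc. The shell $k-2<r<k$ shows that the sequence is thin. $\square$

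## 3. Proofs of Theorems C and D

**3.1. Lowering the Yamabe constant in a thin region.** In this section $n=4$.

**Proposition 3.1.** *Let $g_k$ be thin, and let $A,\eta>0$. For all large $k$ there is a path from $g_k$ to a metric with $Y<-A$, along which $W\le W[g_k]+\eta$.*

*Proof.* First apply Lemma 2.6. Let $N$ be the hyperbolic figure-eight knot complement, and let $N_d$ be $N$ truncated at depth $r=d$. Cutting off the constant $1$ in the cusp gives a function $u$, supported in some $N_{d_0}$, with $\int_N(6|du|^2-6u^2)<0$. On the conformally flat product $N\times\mathbf R/\ell\mathbf Z$, we then have $Q(u)=-c\sqrt\ell$ with $c>0$. Fix $\ell$ with $c\sqrt\ell>A$.

Let $d\ge d_0$. A knot exterior embeds in $B$. So $B$ has a metric $b$, Euclidean near its boundary, which contains $N_{d+1}$ isometrically. Move the metric of $B$ linearly to $b$, keeping the circle of length $\varepsilon_k$. For fixed $d$ this path is negligible.

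Continue with
$$b+f_s^2d\theta^2,\qquad f_s=\varepsilon_k+s(\ell-\varepsilon_k)\chi^4,\qquad0\le s\le1 .$$
Here $\chi=1$ on $N_d$, $\chi=0$ outside $N_{d+1}$, and $\chi$ is a fixed function of $r-d$ in between. Over $N_d$ these metrics are conformally flat, and outside $N_{d+1}$ they are negligible. On the intermediate shell,
$$|\mathrm{Rm}|\le c'\left(1+|\nabla^2f_s|/f_s\right),\qquad|\nabla^2f_s|^2\le c'\ell f_s ,$$
with $c'$ universal. The shell therefore contributes $O(\ell e^{-2d})$ to $W$, uniformly in $k$ and $s$.

Choose $d$ so that this contribution is less than $\eta/2$, and then take $k$ large. At $s=1$, the test function $u$ gives $Y<-A$. $\square$

Lemma 2.3 now gives the following.

**Corollary 3.2.** *If $M^4$ has a thin sequence with $\liminf Y[g_k]>y$ and $\limsup W[g_k]<w$, then $(y,w)\in\mathbf K(M)$.*

**3.2. Proof of Theorem C, part 1.** Let $\sigma_1,\sigma_2,\sigma_3$ be the standard orthonormal coframe of the unit $S^3$. For a positive function $F(z)$, consider the $U(2)$-invariant metric
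$$g_F=\frac{dz^2}{4F}+F\sigma_3^2+\sigma_1^2+\sigma_2^2\qquad\text{on }\mathbf R\times S^3 .$$
Its volume form is $\frac12dz\,d\sigma_{S^3}$ and its scalar curvature is $-4F''+8-2F$. The two metrics $e^{\pm z}g_F$ are Kähler, for opposite orientations; see, for example, [NW]. If $F=1-f$, the conformal change formula shows that their scalar curvatures are
$$R_\pm=4e^{\mp z}(f''\pm3f'+2f).$$
On a Kähler surface, the self-dual half of the Weyl tensor contributes $R^2/6$ to $|W|^2$. Thus, for compactly supported $f$,
$$\int|W_{g_F}|^2d\sigma=\mathcal J(f):=\frac{16\pi^2}{3}\int_{\mathbf R}\left(f''^2+5f'^2+4f^2\right)dz .$$

For $f_0=2e^{-|z|}-e^{-2|z|}$, the integrals of $f_0''^2$, $f_0'^2$ and $f_0^2$ over $z>0$ are $\frac23$, $\frac13$ and $\frac{11}{12}$. Hence $\mathcal J(f_0)=64\pi^2$. Since $0<f_0\le1$ and $1-f_0=O(z^2)$, cutting off near $0$ and near infinity approximates $f_0$ in $H^2(\mathbf R)$ by functions $f\in C_c^\infty$ with $0\le f\le1$ and $f=1$ near $0$.

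Now let $w>\omega_M(y)+64\pi^2$. Choose $C_0$ and such an $f$ with
$$Y_{C_0}>y,\qquad W_{C_0}+\mathcal J(f)<w .$$
By Fact 2.2 we may assume that $C_0$ is conformally flat near a point. It then contains arbitrarily long pieces of the cylinder $F=1$. On such a piece, insert $g_{1-sf}$ for $0\le s\le1-\varepsilon^2$. Along this path the Weyl constant equals $W_{C_0}+s^2\mathcal J(f)$.

At the endpoint, the region where $f=1$ is the product of a long interval with a Berger sphere, whose Hopf fibres have length $2\pi\varepsilon$. So the endpoints are thin as $\varepsilon\to0$. Continue the path by Proposition 3.1 and apply Lemma 2.3. $\square$

**3.3. Proof of Theorem C, part 2, and sharpness.** Ivanšić [I] found a hyperbolic 4-manifold with five 3-torus cusps which has the standard $S^4$ as a Dehn filling. Martelli [Ma] gives an explicit proof. Its Euler characteristic is $2$, so its volume is $8\pi^2/3$. Lemma 2.7 gives a thin sequence on $S^4$ with
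$$W[g_k]\to0,\qquad\int R_{g_k}^2\,d\sigma\to144\cdot\tfrac{8\pi^2}{3}=384\pi^2 .$$

Flatten $C_0$ near a point by Fact 2.2. Take its connected sum with $g_k$ at a point of the hyperbolic part, away from $U_k$. By (2.1) and Lemma 2.4, this produces a thin sequence on $M$ with
$$\limsup W\le W_{C_0},\qquad\limsup\nu\le\nu(C_0)+384\pi^2 .$$
Corollary 3.2 proves part 2.

On $S^4$ we have $\omega_{S^4}\equiv0$, while (1.1) reads $w\ge64\pi^2-y^2/6$. Taking $y=0$ shows that $64\pi^2$ is optimal. Taking $C_0$ round and letting $w\to0$ shows that $384\pi^2$ is optimal. $\square$

**3.4. Proof of Theorem D.** The second inclusion follows from (1.1) and $Y(M')=0$; see [ABKS, §1.7].

The surface $M$ is diffeomorphic to a minimal elliptic surface, and $\tau(M)\le0$. LeBrun [L1, §§4–5] constructs metrics on $M$ by shrinking the flat fibres of an orbifold torus fibration and replacing any orbifold points by Eguchi–Hanson regions. They have the following properties.

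- Their volumes tend to zero.
- Their curvatures are uniformly bounded outside regions on which the metric is exactly Eguchi–Hanson, hence Ricci-flat and anti-self-dual.
- Over a fixed disc in the base, they come from one metric by scaling the fibres.

The last property makes the sequence thin, with $q=2$. The first two give $\int(R^2+|W^+|^2)\to0$. Therefore $\nu\to0$, and $W\to48\pi^2|\tau(M)|$ by the signature formula.

The standard classes on $\overline{\mathbf{CP}^2}$ and $S^1\times S^3$ have $\nu=0$, and Weyl constants $48\pi^2$ and $0$ respectively. Apply Fact 2.2 and Lemma 2.4 away from the thin region. We obtain a thin sequence on $M'$ with $\nu\to0$ and
$$W\to48\pi^2(|\tau(M)|+a)=48\pi^2|\tau(M')| .$$
Corollary 3.2 finishes the proof. $\square$

## 4. The sphere

**4.1. The result.**

**Theorem 4.1.** *Let $n\ge5$ and $\eta>0$. There is a thin sequence of metrics $g_k$ on the standard $S^n$ with*
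$$W[g_k]\to0,\qquad\limsup_{k\to\infty}\int(R_{g_k}^-)^{n/2}d\sigma\le\eta .$$

For odd $n$, shrink the Hopf fibres. The resulting sequence is thin, has bounded curvature, and has volume tending to zero.

For even $n$, the Euler characteristic rules out such a collapse. By (1.1) the theorem is false for $n=4$; see also [G1] for the rigidity of conformally flat manifolds of positive Euler characteristic in dimension six. We give a construction that works for all $n\ge6$. It joins three hyperbolic 3-manifolds along a common totally geodesic surface with a wide collar.

**4.2. Hyperbolic 3-manifolds with a wide collar.** Fix a closed oriented surface $\Sigma$ of genus two.

**Lemma 4.2.** *For every $r_1>0$ there is a hyperbolic metric $\sigma$ on $\Sigma$ with the following property. Let $H$ be any compact connected orientable 3-manifold whose boundary consists of $\Sigma$ and possibly some tori. Then there is a link in the interior of $H$ such that the complement $N$ of the link and the boundary tori has a complete finite-volume hyperbolic metric with geodesic boundary $(\Sigma,\sigma)$. This boundary has an embedded collar*
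$$\left(\Sigma\times[0,r_1],\ dr^2+\cosh^2r\,\sigma\right).$$

The proof uses Brooks's method of scooping out a circle packing [Br], as applied to link complements by Purcell and Souto [PS].

*Proof.* **Step 1: a fine packing.** Let $\iota$ be a free orientation-reversing involution of $\Sigma$. Lift a triangulation of $\Sigma/\iota$, and subdivide each triangle regularly into $j^2$ triangles.

By the circle packing theorem [T, Chapter 13], there are unique radii $\varrho_v>0$ such that the hyperbolic triangles with edge lengths $\varrho_u+\varrho_v$ assemble into a smooth hyperbolic metric $\sigma$. The discs of these radii about the vertices form a packing. By uniqueness, $\iota$ is an isometry preserving the packing.

The radii tend uniformly to zero as $j\to\infty$, by the length–area argument of [RS], which we recall. Lift the packing to the Poincaré disc and centre the disc of $v$ at the origin. Let $\varrho$ be its Euclidean radius, and let $n_i$ be the number of vertices at combinatorial distance $i$ from $v$. The regular subdivision gives $n_1+\dots+n_i=O(i^2)$ for $i\le j$, uniformly in $v$ and $j$. Cauchy–Schwarz on dyadic intervals then gives
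$$\sum_{i\le j}1/n_i\ge c\log j .$$
The discs at distance $i$ contain a closed chain surrounding the disc of $v$. Their Euclidean radii thus sum to at least $\varrho$, and the squares of these radii sum to at least $\varrho^2/n_i$. All the discs have disjoint interiors, so $c\varrho^2\log j\le1$.

**Step 2: a manifold bounded by $\Sigma$ and pairs of pants.** Call the packing discs white, and call the inscribed discs of the triangles black. Together these discs cover $\Sigma$. Each black circle passes through three tangency points and is orthogonal to the corresponding three white circles. All other pairs of discs have disjoint interiors.

View $\Sigma$ as the conformal boundary of the hyperbolic end
$$\left(\Sigma\times[0,\infty),\ dr^2+\cosh^2r\,\sigma\right),$$
and remove the open half-spaces determined by all these discs. For large $j$ the remainder contains $\Sigma\times[0,r_1]$. It has finite volume. Its new boundary consists of white ideal polygons and black ideal triangles, meeting at right angles. The link of each ideal vertex is a rectangle with two opposite white sides.

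Glue each white face to its image under the isometry $\iota\times\mathrm{id}$. No face is paired with itself. The black triangles join in pairs to form totally geodesic thrice-punctured spheres. The vertex rectangles join in pairs to form annuli.

Topologically, the result is $V\setminus\mathcal P$. Here $V$ is $\Sigma\times[0,1]$ with 1-handles attached to $\Sigma\times\{1\}$, and $V$ is orientable because $\iota$ reverses orientation. The set $\mathcal P$ is a pants decomposition of the inner boundary $S$ of $V$.

**Step 3: filling in the rest of $H$.** Embed $V$ in $H$ as a collar of $\Sigma$ with trivial 1-handles. The closure $Z$ of its complement is connected, and $\partial Z$ consists of $S$ and tori.

Myers [My] proved that a compact orientable 3-manifold without spherical boundary components contains a knot whose exterior is irreducible, boundary-irreducible, atoroidal and anannular. Take such a knot in $Z$. Its exterior, with $\mathcal P$ and the tori as parabolic locus, is an acylindrical pared manifold. Thurston's hyperbolization theorem [Mo] gives it a complete finite-volume metric with totally geodesic boundary $S\setminus\mathcal P$.

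The hyperbolic structure on a thrice-punctured sphere is unique up to isotopy, so this piece glues isometrically to $V\setminus\mathcal P$. The annular cusps match to form torus cusps, and the result is complete. The required link consists of $\mathcal P$ and the knot. The metric $\sigma$ was chosen independently of $H$. $\square$

**4.3. A decomposition of $S^n$.** Let $n\ge6$ and $m=n-2$. Let $H_1$ be a handlebody with boundary $\Sigma$. Choose simple closed curves $b_2,b_3\subset\Sigma$ representing a free basis of $\pi_1H_1$. For $j=2,3$, let $H_j$ be $\Sigma\times[0,1]$ with a 2-handle attached along $b_j\times\{1\}$. Its boundary is $\Sigma\sqcup T^2$.

Choose three equally spaced points $p_1,p_2,p_3$ on a great circle of $S^m$, and let $D_j$ be the disc of radius $\pi/4$ about $p_j$. These discs are disjoint. Gluing along $\Sigma\times D_j$ and smoothing corners, form
$$X=(\Sigma\times D^{m+1})\cup\bigcup_{j=1}^3(H_j\times D_j).$$
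Its boundary is
$$\partial X=\Big(\Sigma\times\big(S^m\setminus\textstyle\bigcup_j\operatorname{int}D_j\big)\Big)\ \cup\ \displaystyle\bigcup_{j=1}^3(H_j\times S^{m-1})\ \cup\ \bigcup_{j=2}^3(T^2\times D_j). \tag{4.1}$$

The manifold $X$ is homotopy equivalent to $H_1$ with 2-cells attached along $b_2$ and $b_3$. It is therefore contractible. Van Kampen's theorem applied to (4.1) gives $\pi_1\partial X=\pi_1X=1$. Since $\dim X\ge7$, the $h$-cobordism theorem shows that $X$ is diffeomorphic to a disc [Mi, §9]. Thus $\partial X$ is the standard $S^n$.

**4.4. Proof of Theorem 4.1 for $n\ge6$.** Fix a large $r_1$. Lemma 4.2 gives a metric $\sigma$ and hyperbolic manifolds $N_j\subset H_j$. We define the metric successively on the pieces of (4.1).

**The central piece.** The product $g_0=\sigma+g_{S^m}$ is conformally flat, with scalar curvature $(m+1)(m-2)$. Let $L_0=-\alpha_n\Delta+R_{g_0}$. Let $\rho_j$ be the distance from $p_j$ in $S^m$, and put
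$$v_j=(2-2\cos\rho_j)^{-m/4},\qquad v=v_1+v_2+v_3 .$$
The function $x=1-\cos\rho_j$ satisfies $|dx|^2=x(2-x)$ and $\Delta x=m(1-x)$. A direct calculation gives
$$L_0v_j=(m+1)(m-4)\left(\frac1{2x}+\frac14\right)v_j\ge0 .$$
So $v^{4/m}g_0$ is conformally flat with nonnegative scalar curvature, away from the three surfaces $\Sigma\times\{p_j\}$.

**The three necks.** Near $p_j$, define $r$ by $\cosh r=1/\sin\rho_j$, so that $\tanh r=\cos\rho_j$. Then
$$g_0=\sin^2\!\rho_j\;g_1,\qquad g_1=dr^2+\cosh^2r\,\sigma+g_{S^{m-1}} .$$
The metric $g_1$ is exactly the product metric on the collar of $N_j\times S^{m-1}$. This product is conformally flat, with scalar curvature $(m-1)(m-2)-6\ge0$.

In these coordinates $v^{4/m}g_0=\phi^{4/m}g_1$, where
$$\phi=\left(\frac{1+\tanh r}2\right)^{m/4}+(\cosh r)^{-m/2}\sum_{i\ne j}v_i=1+O(e^{-2r}).$$
The last estimate uses $m\ge4$. It also holds for two derivatives, with constants independent of $\sigma$.

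On $r_1-1\le r\le r_1$, use a cutoff to change $\phi$ to $1$. Beyond this shell, continue with the product metric of $N_j\times S^{m-1}$. The resulting metric is still conformally flat, and its scalar curvature is nonnegative outside the three shells.

On the shells, $R^-=O(e^{-2r_1})$. Their volume is $O(e^{2r_1})$, because $\Sigma$ has area $4\pi$. Hence
$$\int(R^-)^{n/2}d\sigma=O\left(e^{(2-n)r_1}\right),$$
with a constant depending only on $n$. Fix $r_1$ so that this integral is less than $\eta$.

**The cusps.** Fill the cusps belonging to the links as in Lemma 2.7, and take the product with $S^{m-1}$. This restores the links in the $H_j$.

Two cusps remain, belonging to the boundary tori of $H_2$ and $H_3$. In each of them, perform only the first step in the proof of Lemma 2.7. The end becomes the product of a flat torus of area $e^{-2k}$ with a cylinder over $S^{m-1}$. Cap that cylinder with a fixed metric on $D^m$.

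We have now built a metric $g_k$ on the manifold (4.1). The regions added in the last step have curvature $O(k^2)$ and volume $O(e^{-k})$, so they are negligible. The metric is conformally flat everywhere else. The product of a cusp shell with a ball in $S^{m-1}$ shows that the sequence is thin. $\square$

## 5. Proof of Theorem A

**5.1. A path on the sphere.** We next convert thinness into a definite amount of negative Yamabe constant.

**Proposition 5.1.** *For $n\ge5$ there is $c=c(n)>0$ with the following property. For every $\eta>0$ there is a path $h_s$ of metrics on $S^n$ such that:*

1. *$W[h_s]<\eta$ for all $s$, and $\nu[h_0]<\eta$;*
2. *all the $h_s$ agree with one flat metric on an open set $O$;*
3. *$Q_{h_1}(u)\le-c$ for some Lipschitz function $u$ supported away from $O$.*

*Proof.* Start with Theorem 4.1, applied with $\eta/4$, and then apply Lemma 2.6. Embed $T^{n-2}\times[0,3]$ in $B$. Change the metric of $B$, away from its boundary, to a fixed metric for which this subset is a flat product with unit circles. This change is negligible.

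Next use (2.2) to shrink the circles of $T^{n-2}$ to length $\varepsilon_k$ over $[1,2]$. This is negligible as well. For large $k$ we obtain a metric $g$ on $S^n$ with $W[g]<\eta/3$ and $\nu[g]<\eta/3$. After scaling, it contains a flat cylinder
$$(\mathbf R/4\mathbf Z)^{n-1}\times[-L-4,L+4],$$
where $L$ can be any number fixed in advance.

Let $x$ be a Euclidean coordinate centred on the middle slice. Fix a smooth function $\lambda>0$, defined away from $x=0$, equal to $1/|x|$ for $|x|\le1/2$ and to $1$ outside $\{|x|<1\}$. For $0<\rho\le1/4$, remove $\{|x|<\rho\}$ and double the metric $\lambda^2g$ along the boundary.

This gives a smooth metric on $S^n\#S^n=S^n$, with a cylindrical neck whose length varies continuously with $\rho$. Its Weyl constant is $2W[g]$. By Lemma 2.4, it has $\nu<\eta$ for small $\rho$. Let $h_s$ run from such a small $\rho$ to $\rho=1/4$. For $O$, take a ball in the flat cylinder at height greater than $L+1$.

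Let $\zeta$ be the function of the height which equals $1$ on $[-1,1]$, decreases linearly to $0$ at $\pm L$, and vanishes elsewhere. On each half of the double put $u=\lambda^{-(n-2)/2}\zeta$. Near the central sphere of the neck we have $u=|x|^{(n-2)/2}$, so the outward normal derivative there is $-\frac{n-2}2u$. Integration by parts and conformal covariance give, for $\rho=1/4$,
$$E_{h_1}(u)=2\alpha_n\left(\frac{2\cdot4^{n-1}}{L-1}-\frac{n-2}{2}\,\rho^{n-2}\,\mathrm{Vol}(S^{n-1})\right).$$
Fix $L=L(n)$ so that this is negative. Both $E_{h_1}(u)$ and $\|u\|_p$ then depend only on $n$. $\square$

**5.2. Proof of Theorem A.** *Part 1.* Choose $C_0$ with $Y_{C_0}>y$ and $W_{C_0}<w$. By Fact 2.2 we may assume that it is conformally flat on an open set. Since $y<0$, we have $\nu(C_0)<|y|^{n/2}$.

Choose an integer $m$ with $c\,m^{2/n}>|y|$. Then choose $\eta>0$ with
$$W_{C_0}+m\eta<w,\qquad\nu(C_0)+m\eta<|y|^{n/2}.$$
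Attach $m$ copies of $(S^n,h_s)$ to $(M,C_0)$, using points of $O$ and long necks independent of $s$. This defines a path $g_s$ on $M$. By Lemma 2.4, $W[g_s]<w$ for all $s$, and $Y[g_0]>y$ if the necks are long enough.

At $s=1$, the $m$ copies of $u$ have disjoint supports. Their sum has Yamabe quotient at most $-c\,m^{1-2/p}=-c\,m^{2/n}$. Hence $Y[g_1]<y$, and Lemma 2.3 applies.

*Part 2.* For $n=4$ this is Theorem C. For $n\ge5$, part 1 lets us assume $y\ge0$.

The product $\mathbf H^2\times\mathbf R^{n-2}$ has scalar curvature $-2$, and the bottom of its spectrum is $1/4$. Since $\alpha_n<8$, a large ball in it supports a function with $E<0$. Fix a path $b_s$ of metrics on the unit ball, all Euclidean near the boundary, such that $b_0$ is Euclidean and $b_1$ contains this large ball isometrically. Set
$$c_n=\max_s\int|W_{b_s}|^{n/2}d\sigma .$$

If $w>\omega_M(y)+c_n$, choose $C_0$ conformally flat near a point, with $Y_{C_0}>y$ and $W_{C_0}+c_n<w$. Insert the path $b_s$ near that point. The Weyl constant stays below $w$, and the final Yamabe constant is negative. Lemma 2.3 completes the proof. $\square$

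**Proof of Corollary B.** The displayed set is closed and contains $\mathbf K(M)$. By monotonicity of $\omega_M$, it is the closure of its interior. Every interior point satisfies $y<Y(M)$ and $w>\omega_M(y)$, so it belongs to $\mathbf K(M)$ by Theorem A. The same argument applies within $y<0$ when $Y(M)>0$. $\square$

**5.3. The examples.** We use two theorems of Kuiper [Ku]. A simply connected closed conformally flat manifold is conformally round. A closed conformally flat manifold with infinite abelian fundamental group is finitely covered, conformally, by a flat torus or a Hopf manifold.

*Example 1.* Theorem A for $n\ge5$, and Theorem D for $n=4$, give every pair with $y<0$ and $w>0$. A class on $T^n$ with $Y_C\ge0$ contains a flat metric [GL]. By Kuiper's theorem, so does a class with $W_C=0$.

*Example 2.* The product metrics are conformally flat, and their Yamabe constants fill $(0,Y(S^n))$; see [K2, Sc]. Lemma 2.3 gives all pairs with $0<y<Y(S^n)$ and $w>0$. As the circle shrinks, these metrics form a thin sequence. Theorem A and Corollary 3.2 then give all pairs with $y<0$ and $w>0$.

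For $y=0$, start with a thin product metric and apply Lemma 2.6. Then deform the metric of $B$ so that it contains a large ball of $\mathbf H^2\times\mathbf R^{n-3}$. This negligible deformation makes $Y$ negative, so Lemma 2.3 applies again.

Conversely, every class has $Y_C<Y(S^n)$, by the solution of the Yamabe problem. A class with $W_C=0$ is covered by a Hopf manifold, and hence has $Y_C>0$.

*Example 3.* This follows from Theorems A and C, Kuiper's theorem, (1.1), and $Y(S^4)=8\sqrt6\,\pi$.
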